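\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\GG}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\ch}{\mathrm{ch}_\star}
\newcommand{\pch}{\mathrm{pch}_\star}

\begin{document}
\title{Clustered choosability of subgraph-closed classes with a forbidden minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $P''_t$ be the join of two isolated vertices and a $t$-vertex path. Dvo\v{r}\'ak proved that a
subgraph-closed class of graphs on a fixed surface is 3-choosable with bounded clustering exactly when it
omits some $P''_t$. We show that the clustering can be made $O(t)$, which is optimal. We also replace the
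surface by a forbidden $K_{3,k}$ minor, which is the weakest possible minor-closed assumption.
For apex-minor-free classes further obstructions appear, and we characterize clustered 3-choosability there
as well. These results extend to lists of any size. Finally, we determine the clustered choosability of
every class with a forbidden minor up to an additive error of one.
\end{abstract}

Three colors are not enough for planar graphs, even if we only require the monochromatic connected
subgraphs to be small~\cite{kmrv}. Which subgraphs are responsible for this? We study the question for
list coloring, with any number of colors and in any class with a forbidden minor.

We use the terminology of~\cite{dvorak}. Graphs are finite and simple, and colorings need not be proper.
A \emph{cluster} of a coloring is the vertex set of a component of the subgraph induced by a color class,
and the \emph{clustering} is the maximum size of a cluster. Given lists $L(v)$, an \emph{$L$-coloring}
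takes the color of each vertex $v$ from $L(v)$. We call $L$ a \emph{$c$-list-assignment} if all lists have size $c$.
A graph is \emph{$p$-precoloring-$c$-choosable with clustering at most $\gamma$} if, for each
$c$-list-assignment $L$, each $L$-coloring of at most $p$ vertices extends to an $L$-coloring of the
whole graph with clustering at most $\gamma$. For $p=0$ we just say \emph{$c$-choosable}.
The \emph{clustered choosability} $\ch(\GG)$ of a class $\GG$ is the least positive integer $c$ such that its graphs are
$c$-choosable with a common bound on the clustering. The \emph{clustered precoloring-choosability}
$\pch(\GG)$ is the least $c$ for which such a bound exists for every $p$.
A graph is \emph{$F$-free} if it has no subgraph isomorphic to $F$.

Esperet and Joret~\cite{espjor} proved that graphs of bounded maximum degree on a fixed surface are
3-colorable with bounded clustering. This was extended to list coloring by Dvo\v{r}\'ak and Norin~\cite{weak},
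and then to graphs of bounded maximum degree with a forbidden minor by Crouch and Liu~\cite{crouch}.
Answering a question of Liu and Wood~\cite{lwlayer}, Dvo\v{r}\'ak found the right replacement for the degree bound on surfaces.
Let $J_{c,t}$ be the join of $c-1$ isolated vertices and a $t$-vertex path, and let $P''_t=J_{3,t}$.

\begin{theorem}[Dvo\v{r}\'ak~\cite{dvorak}]\label{thm-dvorak}
Fix a surface and a positive integer $t$. If $\GG$ consists of $P''_t$-free graphs that can be drawn on
this surface, then $\pch(\GG)\le 3$.
\end{theorem}

Our first result gives the optimal dependence of the clustering on $t$, in the largest possible
minor-closed setting and for all list sizes.

\begin{theorem}\label{thm-linear}
For all integers $c\ge 2$, $k\ge 1$ and $p\ge 0$, there exists $C$ such that for every positive integer $t$,
every $J_{c,t}$-free graph with no $K_{c,k}$ minor is $p$-precoloring-$c$-choosable with clustering at most $Ct$.
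\end{theorem}

A graph of Euler genus $g$ has no $K_{3,2g+3}$ minor, so the case $c=3$ gives Theorem~\ref{thm-dvorak}
with clustering $O(t)$. No explicit bound is stated in~\cite{dvorak}. For comparison,
Dujmovi\'c et al.~\cite{demww} obtained clustering $O(\Delta^2)$ for ordinary 3-coloring of planar graphs of maximum degree
$\Delta$, and these graphs are $P''_{\Delta+1}$-free.

All our lower bounds come from one standard construction (see~\cite{dvorak,islands}).
For a set $X\subseteq V(G)$ and an integer $i$, let $N_i(X)$ be the set of vertices outside $X$ with at least $i$
neighbors in $X$. We write $N(X)=N_1(X)$ and call its elements the \emph{neighbors} of $X$.
By convention, no non-empty graph is $0$-choosable.

\begin{observation}\label{obs-lower}
Let $0\le i\le c$, and let $X$ be a set of at most $p$ vertices of a graph $G$. Suppose that $G[N_{c-i}(X)]$ contains
$c^p(p\gamma+1)$ pairwise vertex-disjoint subgraphs, none of which is $i$-choosable with clustering at most $\gamma$.
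Then $G$ is not $c$-choosable with clustering at most $\gamma$.
\end{observation}
\begin{proof}
Give the vertices of $X$ pairwise disjoint lists of size $c$. For each of the subgraphs, fix an $i$-list-assignment that admits no
coloring with clustering at most $\gamma$ and uses no color from the lists on $X$.
To each coloring $\psi$ of $X$, allot $p\gamma+1$ of the subgraphs, and add to the list of each of their vertices the colors
that $\psi$ gives to $c-i$ of its neighbors. Suppose that $\psi$ extends to a coloring with clustering at most $\gamma$.
The clusters meeting $X$ cover at most $p\gamma$ vertices, so they avoid one of the subgraphs allotted to $\psi$.
This subgraph is then colored from its original lists, a contradiction.
\end{proof}

Let $t\ge c+2$, and join $c-1$ isolated vertices to many disjoint paths on $t-1$ vertices.
The resulting graph is $J_{c,t}$-free, has no $K_{c,c+2}$ minor, and is planar if $c=3$.
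By Observation~\ref{obs-lower} with $i=1$, it requires clustering at least $t-1$. Thus the linear bound in
Theorem~\ref{thm-linear} is optimal, already in the plane. The forbidden minor cannot be relaxed either: the graphs $K_{c,k}$ are
$J_{c,2}$-free, and the case $i=0$ shows that they require unbounded clustering as $k$ grows.

Once large $K_{3,k}$ minors are allowed, new obstructions to 3-choosability appear. For example, take three vertices $x$, $y$, $z$
and a long path whose vertices are joined alternately to $\{x,y\}$ and to $\{x,z\}$. This graph has treewidth at most four and
contains neither $P''_5$ nor $K_{3,5}$, yet Observation~\ref{obs-lower} applies to it.
This leads to the following definition. A class $\GG$ is \emph{$c$-tame} if for every $p$ there exists $m$ such that
for every $G\in\GG$ and every set $X$ of at most $p$ vertices of $G$,
\begin{itemize}
\item[(T0)] $|N_c(X)|\le m$, and
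\item[(T1)] every path in $G[N_{c-1}(X)]$ has at most $m$ vertices.
\end{itemize}
By Observation~\ref{obs-lower}, every class with $\ch(\GG)\le c$ is $c$-tame. We prove the converse when a suitable minor is forbidden.
A graph is \emph{$a$-apex} if it can be made planar by deleting at most $a$ vertices.

\begin{theorem}\label{thm-apex}
Let $c\ge 2$, let $H$ be a $(c-2)$-apex graph, and let $\GG$ be a class of $H$-minor-free graphs.
The following are equivalent:
\begin{itemize}
\item $\pch(\GG)\le c$;
\item $\ch(\GG)\le c$;
\item $\GG$ is $c$-tame.
\end{itemize}
\end{theorem}

For $c=3$, this extends the characterization from~\cite{dvorak} to all apex-minor-free classes.
The assumption on $H$ is necessary, as an example from~\cite{dvorak} suggests. Consider the joins of $K_{c-2}$ with triangulated grids.
All their minors are $(c-2)$-apex. They form a $c$-tame class, since $|N_{c-1}(X)|\le 6|X|+c$ for every set $X$.
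By the Hex Lemma~\cite{gale} and Observation~\ref{obs-lower} with $i=2$, this class has clustered choosability greater than $c$.
However, one additional color is always enough.

\begin{theorem}\label{thm-plusone}
Let $\GG$ be any class of graphs with a forbidden minor, and let $\lambda$ be the least positive integer such that $\GG$ is $\lambda$-tame. Then
$$\lambda\le\ch(\GG)\le\pch(\GG)\le\lambda+1.$$
\end{theorem}

Theorems~\ref{thm-linear}, \ref{thm-apex} and~\ref{thm-plusone} all rest on one result.
We say that $\GG$ is \emph{strongly $c$-tame} if $m$ can be chosen so that, in addition to (T0) and (T1),
\begin{itemize}
\item[(T2)] $G[N_{c-2}(X)]$ has treewidth at most $m$.
\end{itemize}

\begin{theorem}\label{thm-main}
For every positive integer $c$, every strongly $c$-tame class $\GG$ with a forbidden minor satisfies $\pch(\GG)\le c$.
\end{theorem}

Closing a class under subgraphs changes none of the properties in these theorems.
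We do not decide between the values $\lambda$ and $\lambda+1$ in Theorem~\ref{thm-plusone} when (T2) fails for $c=\lambda$.
We also do not optimize the dependence of $C$ on $c$, $k$ and $p$ in Theorem~\ref{thm-linear}.

Let us mention the closest earlier results beyond surfaces. Dvo\v{r}\'ak and Norin~\cite{islands} showed that a
\emph{minor-closed} class of bounded treewidth has clustered choosability at most $c$ if and only if it omits
$K_{c,t}$ and $J_{c,t}$ for some $t$. Tameness is an analogue of their condition for subgraph-closed classes.
Liu and Wood~\cite{lwminor} proved that, with bounded clustering, $K_{s,t}$-free graphs are $(s+1)$-choosable if they have bounded treewidth,
and $(s+2)$-colorable if they exclude a fixed minor. As $K_{s,t}$-free graphs form an $(s+1)$-tame class, Theorem~\ref{thm-plusone}
includes the list version of the latter result. For $s\ge 3$ and a forbidden apex minor, Dujmovi\'c, Esperet, Morin and Wood~\cite{demw}
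reduced the number of colors to $s+1$, for ordinary coloring.

Our proof uses neither Theorem~\ref{thm-dvorak} nor discharging. Section~\ref{sec-scattered} treats graphs of bounded degree,
where we show that after deleting two colors from each list, every coloring has bounded clustering.
Vertices of large degree are handled in Section~\ref{sec-parents}, by letting each vertex avoid the colors of a few chosen neighbors.
We combine the two tools to prove Theorems~\ref{thm-main} and~\ref{thm-plusone} in Section~\ref{sec-tame}, and derive
Theorem~\ref{thm-apex} in Section~\ref{sec-apex}. Section~\ref{sec-ribbons} describes how a copy of $J_{c,t}$ can attach to the rest of a
$K_{c,k}$-minor-free graph. With this description, Section~\ref{sec-linear} reduces Theorem~\ref{thm-linear} to the case of constant $t$.

\section{Scattered lists}\label{sec-scattered}

Let $M$ be an assignment of possibly empty lists to the vertices of a graph $F$. An \emph{$M$-cluster} of color $\alpha$ is the vertex set
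of a component of the subgraph induced by $\{v:\alpha\in M(v)\}$. We say that $M$ is \emph{$s$-scattered in $F$} if all $M$-clusters have size at most $s$.
Unions and inclusions of list assignments are taken vertex by vertex.
The power $F^r$ is obtained by joining all pairs of vertices at distance at most $r$ in $F$.
We start with a version of the union argument from the theory of asymptotic dimension (see~\cite{belldr}).

\begin{observation}\label{obs-union}
Let $\Delta$, $r$ and $s$ be positive integers, and let $F$ have maximum degree at most $\Delta$.
If $M_1$ is $s$-scattered in $F^{r+1}$ and $M_2$ is $r$-scattered in $F$, then $M_1\cup M_2$ is $s(1+\Delta r)$-scattered in $F$.
\end{observation}
\begin{proof}
Let $K$ be an $(M_1\cup M_2)$-cluster of color $\alpha$, and let $K_1=\{v\in K:\alpha\in M_1(v)\}$.
Each component of $F[K\setminus K_1]$ has at most $r$ vertices, so we can assume that $K_1\ne\emptyset$.
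Then $F^{r+1}[K_1]$ is connected. Hence $|K_1|\le s$, and $F[K\setminus K_1]$ has at most $s\Delta$ components.
\end{proof}

The next lemma confines all colors to the vicinity of a given set, at the cost of one color per vertex.

\begin{lemma}\label{lemma-fence}
Let $c$, $\Delta$ and $n$ be positive integers, let $F$ have maximum degree at most $\Delta$, and let $L$ assign lists of size at most $c$
to its vertices. Let $U\subseteq V(F)$ satisfy $|U|(c\Delta)^n<n!$, and let $U^+$ be the set of vertices at distance less than $n$ from $U$.
We can delete at most one color from the list of each vertex of $U^+$ so that, for the resulting assignment $M$,
every $M$-cluster meeting $U$ is contained in $U^+$.
\end{lemma}
\begin{proof}
A \emph{chain} of length $j$ is a sequence $(v_1,\alpha_1),\ldots,(v_j,\alpha_j)$, where $v_1\ldots v_j$ is a walk starting in $U$
and $\alpha_i\in L(v_i)$ for all $i$. Order the colors uniformly at random, and call a chain \emph{increasing} if $\alpha_1<\cdots<\alpha_j$.
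There are fewer than $n!$ chains of length $n$, and each is increasing with probability at most $1/n!$.
We can thus fix an order in which all increasing chains have length less than $n$.

Process the colors in increasing order. When the turn of $\alpha$ comes, let $Y_\alpha$ be the set of vertices that have already lost a color.
Delete $\alpha$, where present, from the lists of all vertices of $(U\cup N(Y_\alpha))\setminus Y_\alpha$.
Each vertex loses at most one color. By induction on $\alpha$, if $v$ loses $\alpha$, then $(v,\alpha)$ is the last term of an increasing chain, and thus $v\in U^+$.
An $M$-cluster of color $\alpha$ is disjoint from $(U\cup N(Y_\alpha))\setminus Y_\alpha$. If it meets $U$, it is therefore contained in $Y_\alpha\subseteq U^+$.
\end{proof}

We apply this to the covers given by the following theorem on Assouad--Nagata dimension.
The linear dependence on $\ell$ is what allows the factorial in Lemma~\ref{lemma-fence} to prevail.

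\begin{theorem}[Liu~\cite{liuan}, Distel~\cite{distel}]\label{thm-an}
For every positive integer $h$, there exists a positive integer $\kappa$ with the following property.
Suppose that $d=2$ and $F$ is a $K_h$-minor-free graph, or that $d=1$ and $F$ has treewidth at most $h$.
Then for every positive integer $\ell$, there are families $\UU_0,\ldots,\UU_d$ of sets that together cover $V(F)$, such that
any two vertices of the same set are at distance at most $\kappa\ell$ in $F$, and distinct sets of the same family are at distance more than $\ell$.
\end{theorem}

\begin{corollary}\label{cor-scatter}
For all positive integers $h$, $c$, $\Delta$ and $r$, there exists $s$ with the following property.
Let $d$ and $F$ be as in Theorem~\ref{thm-an}, let $F$ have maximum degree at most $\Delta$, and let its vertices have lists of size at most $c$.
By deleting at most $d$ colors from each list, we can obtain an assignment that is $s$-scattered in $F^r$.
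\end{corollary}
\begin{proof}
We can assume that $\Delta\ge 2$, so a ball of radius $j$ in $F$ has at most $\Delta^{j+1}$ vertices. Choose $n$ so that
$$\Delta^{2\kappa nr+1}\bigl(c\Delta^{r+1}\bigr)^n<n!,$$
and apply Theorem~\ref{thm-an} with $\ell=2nr$. All sets in the cover have size at most $\Delta^{2\kappa nr+1}$.
For each $U\in\UU_1\cup\cdots\cup\UU_d$, apply Lemma~\ref{lemma-fence} to $F^r$, the set $U$ and the original lists.
Then carry out all the resulting deletions. Within one family the sets $U^+$ are pairwise disjoint, so each vertex loses at most $d$ colors.

Consider a cluster of the resulting assignment in $F^r$. If it meets a set $U\in\UU_1\cup\cdots\cup\UU_d$, it lies in $U^+$.
Otherwise it is covered by $\UU_0$, and thus lies in a single member of $\UU_0$. Hence $s=\Delta^{(2\kappa+1)nr+1}$ suffices.
\end{proof}

For $r=1$ and lists of size $d+1$, Corollary~\ref{cor-scatter} is known~\cite{crouch,lwminor}.
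We need the general form, since the final color of a vertex will be chosen only later.

\section{Parent systems}\label{sec-parents}

By a theorem of Mader~\cite{mader}, for each $h$ there is an integer $\delta_h$ such that every $K_h$-minor-free graph $G$ has at most $\delta_h|V(G)|$ edges.
A set of vertices is \emph{connected} if it is non-empty and induces a connected subgraph.
The following lemma plays the role of the pointer systems of~\cite{dvorak}. Its proof uses a standard density argument, as in~\cite{ekkos}.

\begin{lemma}\label{lemma-pointer}
For all positive integers $h$ and $m$, there exists $\theta$ with the following property.
Let $\RR$ be a family of pairwise disjoint connected sets in a $K_h$-minor-free graph $G$, and for each $R\in\RR$, let $S_R$ be a non-empty subset of $N(R)$.
Suppose that each set of size less than $h$ equals $S_R$ for at most $m$ sets $R\in\RR$.
Then we can choose vertices $\pi(R)\in S_R$ so that no vertex is chosen more than $\theta$ times.
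\end{lemma}
\begin{proof}
Let $\theta=1+\delta_h+4^{\delta_h}m$. By Hall's theorem, it suffices to show that $|\RR'|\le\theta|U|$ for every $\RR'\subseteq\RR$,
where $U=\bigcup_{R\in\RR'}S_R$. At most $|U|$ members of $\RR'$ meet $U$. Start with the edgeless graph $F$ on $U$, and go through the other
members $R$ one by one. If $S_R$ is not yet a clique of $F$, add one new edge with both ends in $S_R$.

The final graph $F$ is a minor of $G$, so at most $\delta_h|U|$ sets contributed an edge. For each remaining $R$, the set $S_R$ is a clique of $F$, and thus has size less than $h$.
Since $F$ is $2\delta_h$-degenerate, it has at most $4^{\delta_h}|U|$ non-empty cliques. The bound follows.
\end{proof}

Fix an ordering of the vertices of a graph $G$. A \emph{parent system} $P$ assigns to each vertex $v$ a set $P(v)$ of neighbors that precede $v$,
called its \emph{parents}. Let $G_P$ be obtained from $G$ by deleting the edges that join vertices to their parents.
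We write $P(R)=\bigcup_{v\in R}P(v)$, and $P'\subseteq P$ if $P'(v)\subseteq P(v)$ for all $v$.

\begin{observation}\label{obs-greedy}
If $M$ is $s$-scattered in $G_P$ and $|M(v)|>|P(v)|$ for every vertex $v$, then $G$ has an $M$-coloring with clustering at most $s$.
\end{observation}
\begin{proof}
Color the vertices in order, giving each a color that none of its parents has. Then all monochromatic edges belong to $G_P$.
\end{proof}

Deleting parents makes the inequality in Observation~\ref{obs-greedy} easier to satisfy, but it adds edges to $G_P$.
The next lemma shows that a bounded increase in degree lets us delete almost all parents of small connected sets.
Crucially, the number of surviving parents does not depend on the size of the sets.

\begin{lemma}\label{lemma-thin}
For all positive integers $h$, $q$ and $s$, there exists $\eta$ with the following property.
Let $P$ be a parent system in a $K_h$-minor-free graph $G$, with at most $q$ parents at each vertex.
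Let $\RR$ be a family of pairwise disjoint connected sets of size at most $s$.
Then there is $P'\subseteq P$ such that $\Delta(G_{P'})\le\Delta(G_P)+\eta$, and each $R\in\RR$ satisfies
$$|P'(R)|<h\quad\text{and}\quad P'(R)\cap R=\emptyset.$$
\end{lemma}
\begin{proof}
First, for each $R\in\RR$ and $v\in R$, remove the vertices of $R$ from $P(v)$. This increases the degrees in $G_P$ by at most $s$.
Next, we proceed in rounds. In each round, apply Lemma~\ref{lemma-pointer} with $m=1$ to the sets $R\in\RR$ with $|P(R)|\ge h$, taking $S_R=P(R)$.
For each such $R$, remove $\pi(R)$ from the parent sets of all its vertices.
In one round, a vertex loses at most one parent and ceases to be a parent of at most $\theta s$ vertices.
After at most $qs$ rounds, we have $|P(R)|<h$ for all $R\in\RR$. Thus we can take $\eta=s+qs(1+\theta s)$.
\end{proof}

\section{Tame classes}\label{sec-tame}

To accommodate precolored vertices, we allow lists of different sizes. Given a graph $G$ with lists $L$ and a set $X\subseteq V(G)$, let
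$$V_i(X)=\{v\in V(G)\setminus X: |L(v)|-|N(v)\cap X|\le i\}.$$

\begin{lemma}\label{lemma-core}
For all positive integers $h$, $c$ and $m$, there exists $\gamma$ with the following property.
Let $G$ be a $K_h$-minor-free graph, and let $L$ assign non-empty lists of size at most $c$ to its vertices.
Suppose that for every set $X$ of fewer than $h$ vertices, we have $|V_0(X)|\le m$, every path in $G[V_1(X)]$ has at most $m$ vertices,
and $G[V_2(X)]$ has treewidth at most $m$. Then $G$ has an $L$-coloring with clustering at most $\gamma$.
\end{lemma}
\begin{proof}
In this proof, \emph{bounded} means bounded by a function of $h$, $c$ and $m$.
Order $V(G)$ so that each vertex is preceded by at most $2\delta_h$ of its neighbors.
The \emph{slack} of $v$ in a parent system $P$ is $|L(v)|-|P(v)|$. For $M\subseteq L$, we say that $v$ \emph{misses} the colors of $L(v)\setminus M(v)$.
By Observation~\ref{obs-greedy}, it suffices to find $P$ and $M\subseteq L$ such that the $M$-clusters in $G_P$ have bounded size
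and each vertex misses fewer colors than its slack. We repeatedly use the following fact: if $v\notin X$, $P(v)\subseteq X$ and $v$ has slack at most $i$, then $v\in V_i(X)$.

\medskip\noindent\emph{Step 1: making the slack positive.}
Initially, let $P(v)$ consist of all neighbors preceding $v$, so that $G_P$ has no edges.
Apply Lemma~\ref{lemma-pointer} to the singletons $\{v\}$ such that $v$ has slack at most $0$, taking $S_{\{v\}}=P(v)$.
These sets are non-empty, and a set $X$ of size less than $h$ occurs among them at most $|V_0(X)|\le m$ times.
Remove the chosen vertex from each of these parent sets; the degrees in $G_P$ increase by at most $1+\theta$.
After at most $2\delta_h$ repetitions, we obtain a parent system $P_1$ in which all slacks are positive and $G_{P_1}$ has bounded maximum degree.

\medskip\noindent\emph{Step 2: vertices of slack one.}
Each $(m+1)$-vertex path of $G_{P_1}$ meets a bounded number of other such paths. Hence these paths can be divided into a bounded number of families
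of pairwise disjoint paths. Apply Lemma~\ref{lemma-thin} to these families one after another; its conclusion for a set $R$ is preserved when further parents are deleted.
We obtain $P_2\subseteq P_1$ such that $F=G_{P_2}$ has bounded maximum degree, and the vertex set $R$ of every $(m+1)$-vertex path of $G_{P_1}$ satisfies
$|P_2(R)|<h$ and $P_2(R)\cap R=\emptyset$.

Let $A$ be the set of vertices of slack one in $P_2$. They have the same parents in $P_1$ as in $P_2$, so $F[A]=G_{P_1}[A]$.
The vertex set $R$ of an $(m+1)$-vertex path in this graph would be contained in $V_1(P_2(R))$, contrary to the assumptions.
Since $F$ has bounded maximum degree, the components of $F[A]$ have at most $a$ vertices, for a bounded positive integer $a$.

\medskip\noindent\emph{Step 3: vertices of slack two.}
There is a bounded integer $b\ge a$ for which the following holds.
\begin{itemize}
\item[($\dagger$)] If $F[Y]$ has treewidth at most $m$, then there is an assignment $M_Y\subseteq L$ that is $b$-scattered in $F$, in which each vertex of $Y$
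misses at most one color and each vertex of $Y\cap A$ misses none.
\end{itemize}
Indeed, apply Corollary~\ref{cor-scatter} to $F[Y]$ with $d=1$ and $r=a+1$. Then restore the full lists on $Y\cap A$, and use empty lists outside $Y$.
Observation~\ref{obs-union}, applied in $F[Y]$, gives the bound $b$.

Now add one new color $*$ to all lists of $L$, and apply Corollary~\ref{cor-scatter} to $F$ with $d=2$ and $r=b+1$.
Let $D$ be the set of vertices that keep $*$, and let $M_1\subseteq L$ be the resulting assignment with $*$ removed.
Each vertex outside $D$ misses at most one color in $M_1$. By Observation~\ref{obs-union} for the single color $*$, the components of $F[D\cup A]$ have bounded size.
Apply Lemma~\ref{lemma-thin} to $P_2$ and the vertex sets of these components. We obtain $P_3\subseteq P_2$ such that $G_{P_3}$ has bounded maximum degree.

Let $B$ be the set of vertices of slack at most two in $P_3$, and let $Y=B\cap(D\cup A)$.
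If $R$ is the vertex set of a component of $F[D\cup A]$, then $|P_3(R)|<h$ and $R\cap B\subseteq V_2(P_3(R))$.
Since $F[Y]$ is the disjoint union of the graphs $F[R\cap B]$, it has treewidth at most $m$, and ($\dagger$) applies.
Let $M_2(v)=M_1(v)\cup M_Y(v)$ for $v\in B$, and $M_2(v)=\emptyset$ otherwise.
By Observation~\ref{obs-union}, $M_2$ is $b'$-scattered in $F$ for a bounded positive integer $b'$.
In $M_2$, each vertex of $B$ misses at most one color, and each vertex of $B\cap A$ misses none.

\medskip\noindent\emph{Step 4: the remaining vertices.}
Define the final parent system by
$$P(v)=\begin{cases}P_2(v)&\text{if $v\in B$,}\\ P_3(v)&\text{otherwise.}\end{cases}$$
Then $G_P$ is a subgraph of $G_{P_3}$, so it has bounded maximum degree. Moreover, $G_P[B]=F[B]$, and thus $M_2$ is $b'$-scattered in $G_P$.
Apply Corollary~\ref{cor-scatter} to $G_P$ and $L$ with $d=2$ and $r=b'+1$, obtaining $M_3\subseteq L$. Let $M=M_2\cup M_3$.
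By Observation~\ref{obs-union}, the $M$-clusters in $G_P$ have bounded size.

A vertex outside $B$ has slack at least three in $P$ and misses at most two colors in $M$.
A vertex of $B\setminus A$ has slack at least two and misses at most one color.
A vertex of $B\cap A$ has slack one and misses no color. Hence $P$ and $M$ are as required.
\end{proof}

A coloring \emph{isolates} a set $Z$ if no monochromatic edge has exactly one end in $Z$.
A coloring of $Z$ \emph{blocks} a vertex $v\notin Z$ if every color of $L(v)$ appears on a neighbor of $v$ in $Z$.

\begin{corollary}\label{cor-isolate}
Let $\GG$ be a strongly $c$-tame class with a forbidden minor. For every $p$, there exists $\gamma\ge p$ with the following property.
Let $L$ be a $c$-list-assignment for a graph $G\in\GG$, and let $\psi$ be an $L$-coloring of a set $Z$ of at most $p$ vertices that blocks no vertex.
Then $\psi$ extends to an $L$-coloring of $G$ that isolates $Z$ and has clustering at most $\gamma$.
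\end{corollary}
\begin{proof}
Let the graphs of $\GG$ be $K_h$-minor-free, and choose $m$ so that (T0)--(T2) hold for sets of size at most $p+h$.
From the list of each vertex of $G-Z$, delete the colors of its neighbors in $Z$. The new lists are non-empty.
With respect to these lists, each set $X\subseteq V(G-Z)$ satisfies $V_i(X)\subseteq N_{c-i}(X\cup Z)$.
Hence we can color $G-Z$ by Lemma~\ref{lemma-core}.
\end{proof}

Blocked vertices are easy to deal with if isolation is not required.

\begin{observation}\label{obs-unblock}
Let $L$ be a $c$-list-assignment for $G$, and let $\psi$ be an $L$-coloring of $Z\subseteq V(G)$.
Let $G'$ be obtained by deleting the edges between $Z$ and the blocked vertices, so that $\psi$ blocks no vertex of $G'$.
If an extension of $\psi$ isolates $Z$ and has clustering at most $\gamma$ in $G'$, then its clustering in $G$ is at most $|Z|+(|N_c(Z)|+1)\gamma$.
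\end{observation}
\begin{proof}
A cluster in $G$ that avoids $Z$ is a cluster in $G'$. Any other cluster is covered by $Z$ and the clusters in $G'$ of the blocked vertices.
All blocked vertices belong to $N_c(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We can assume that $\GG$ is closed under subgraphs. The claim then follows from Corollary~\ref{cor-isolate}, Observation~\ref{obs-unblock} and (T0).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-plusone}]
A $K_h$-minor-free graph is $K_{h,h}$-free, so it satisfies $|N_h(X)|\le 2^{|X|}h$ for every $X$. Thus $\lambda$ exists.
Observation~\ref{obs-lower} gives $\lambda\le\ch(\GG)$. A graph whose paths have at most $m$ vertices has treewidth less than $m$, as a depth-first search tree shows.
Hence every $\lambda$-tame class is strongly $(\lambda+1)$-tame, and Theorem~\ref{thm-main} gives $\pch(\GG)\le\lambda+1$.
\end{proof}

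\section{Apex minors}\label{sec-apex}

We now show that forbidding a $(c-2)$-apex minor makes the condition (T2) automatic.

\begin{lemma}\label{lemma-apex}
Let $c\ge 2$ and let $H$ be a $(c-2)$-apex graph. For every $p$, there exists $m$ such that for every $H$-minor-free graph $G$
and every set $X$ of at most $p$ of its vertices, $G[N_{c-2}(X)]$ has treewidth at most $m$.
\end{lemma}
\begin{proof}
Let $H'$ be a planar graph obtained from $H$ by deleting at most $c-2$ vertices and then adding $c-2$ isolated ones.
Choose $q$ so that $H'$ is a minor of the $q\times q$ grid.
If the treewidth of $G[N_{c-2}(X)]$ is large, then this graph has a large grid minor by the Grid Theorem~\cite{rs5}.
Label each vertex of the grid by a set of $c-2$ vertices of $X$ that have neighbors in its branch set.
There are at most $2^p$ labels. If the grid is large enough, the bipartite Ramsey theorem gives $q$ rows and $q$ columns whose crossings all have the same label $S$.

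These rows and columns contract to a $q\times q$ grid whose vertices are adjacent to all of $S$. Hence the join of $H'$ with $S$ is a minor of $G$.
Contracting the $c-2$ added vertices of $H'$ into distinct vertices of $S$ turns $S$ into a clique. The result contains $H$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-apex}]
The first statement trivially implies the second, and the second implies the third by Observation~\ref{obs-lower}.
If $\GG$ is $c$-tame, then it is strongly $c$-tame by Lemma~\ref{lemma-apex}, and $\pch(\GG)\le c$ by Theorem~\ref{thm-main}.
\end{proof}

\begin{corollary}\label{cor-kck}
For all $c\ge 2$, $k\ge 1$ and $t\ge 1$, the class of $J_{c,t}$-free graphs with no $K_{c,k}$ minor is strongly $c$-tame.
\end{corollary}
\begin{proof}
The graph $K_{c,k}$ is $(c-2)$-apex, so (T2) follows from Lemma~\ref{lemma-apex}.
Let $G$ belong to the class and let $|X|\le p$. There cannot be $2^pk$ pairwise disjoint connected sets in $G-X$ with at least $c$ neighbors in $X$ each,
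since $k$ of them would share $c$ neighbors. Each vertex of $N_c(X)$ forms such a set. So does each $t$-vertex path in $G[N_{c-1}(X)]$, because $G$ is $J_{c,t}$-free.
This proves (T0) and (T1).
\end{proof}

\section{Ribbons}\label{sec-ribbons}

For the rest of the paper, fix integers $c\ge 2$ and $k\ge 3$. A graph $G$ with no $K_{c,k}$ minor clearly has the following property.
\begin{itemize}
\item[($\ddagger$)] If $S\subseteq V(G)$ has size $c-1$, then every connected set in $G-S$ has fewer than $k$ neighbors in $N_{c-1}(S)$.
\end{itemize}
A \emph{ribbon} is a pair $(S,Q)$, where $S$ is a set of $c-1$ vertices and $Q$ is a path in $G[N_{c-1}(S)]$.
Thus $G$ is $J_{c,t}$-free exactly when the path of every ribbon has fewer than $t$ vertices.
The \emph{bridges} of the ribbon are the vertex sets of the components of $G-(S\cup V(Q))$.
For an internal vertex $v$ of $Q$, let $v^-$ and $v^+$ be its two neighbors along $Q$. We call such a vertex $v$ \emph{clean} if
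\begin{itemize}
\item $v$ has no neighbors in $V(Q)$ other than $v^-$ and $v^+$, and
\item every bridge $B$ with $v\in N(B)$ satisfies $S\not\subseteq N(B)$, and $N(B)\cap V(Q)$ is a subset of $\{v^-,v\}$ or of $\{v,v^+\}$.
\end{itemize}
In particular, a bridge adjacent to a clean vertex has at most $c$ neighbors.

\begin{lemma}\label{lemma-clean}
If $(S,Q)$ is a ribbon in a graph $G$ with no $K_{c,k}$ minor, then all but at most $8k^3$ vertices of $Q$ are clean.
\end{lemma}
\begin{proof}
Let $H$ be the graph on $V(Q)$ in which two vertices are adjacent if they are adjacent in $G$ or are neighbors of the same bridge.
Every subtree of $H$ has fewer than $k$ leaves. Otherwise its non-leaf vertices, together with the bridges adjacent to them, would form a set contradicting ($\ddagger$).
In particular, $H$ has maximum degree less than $k$.

Let $T$ be a spanning tree of $H$ with as many leaves as possible. It has fewer than $k$ leaves, and thus fewer than $k$ vertices of degree at least three.
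Consider an edge $xy\in E(H)\setminus E(T)$ such that neither $x$ nor $y$ is a leaf, and let $z$ be the neighbor of $x$ on the path from $x$ to $y$ in $T$.
Then $z$ has degree at least three in $T$, as otherwise $T+xy-xz$ would have more leaves.
Hence each edge of $E(H)\setminus E(T)$ is incident with a leaf of $T$ or with a neighbor of a vertex of degree at least three in $T$. Consequently,
$$|E(H)\setminus E(Q)|=|E(H)\setminus E(T)|\le (k+k^2)k\le 2k^3.$$

Fewer than $k$ bridges are adjacent both to $Q$ and to all vertices of $S$, since otherwise contracting $Q$ and these bridges would give $K_{c,k}$.
By ($\ddagger$), such bridges have at most $k^2$ neighbors on $Q$ in total.
If $v$ is any other internal vertex of $Q$ that is not clean, then either $v$ is incident with an edge of $E(H)\setminus E(Q)$, or $v^-v^+$ is such an edge.
Thus at most $2+k^2+6k^3\le 8k^3$ vertices of $Q$ are not clean.
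\end{proof}

\section{Linear clustering}\label{sec-linear}

To obtain the linear bound, we remove the parts of the graph that are attached through at most $c$ vertices, and shorten the long ribbons that remain.
The resulting graph is $J_{c,t_0}$-free for a constant $t_0$, so it can be colored with constant clustering.
We then show that undoing the two reductions adds only $O(t)$ vertices to each cluster.
The way we enlarge clusters in the last step of the proof generalizes the treatment of planar 3-trees in~\cite{dvorak}.

\begin{lemma}\label{lemma-linear}
For every $p\ge c+k$, there exists $C'$ such that the following holds for every positive integer $t$.
Let $G$ be a $J_{c,t}$-free graph with no $K_{c,k}$ minor, and let $L$ be a $c$-list-assignment for $G$.
Let $\psi$ be an $L$-coloring of a set $X$ of at most $p$ vertices that blocks no vertex.
Then $\psi$ extends to an $L$-coloring of $G$ that isolates $X$ and has clustering at most $C't$.
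\end{lemma}
\begin{proof}
Let $q=8k^3+(p+1)k+p$ and $t_0=3q+c+4$. By Corollary~\ref{cor-kck}, we can apply Corollary~\ref{cor-isolate} to $p$ and the class of $J_{c,t_0}$-free graphs
with no $K_{c,k}$ minor; let $\gamma\ge p$ be the resulting constant. Let $\theta$ be given by Lemma~\ref{lemma-pointer} for $h=c+k$ and $m=k$, and set
$$C'=\gamma+2\gamma(p+1)\theta k.$$
We use induction on $|V(G)\setminus X|$. The case $V(G)=X$ is trivial, so let us fix a vertex $z\notin X$.

\medskip\noindent\emph{Step 1: removing the lobes.}
Let $W\subseteq V(G)\setminus(X\cup\{z\})$ be maximal subject to the condition that the vertex set of each component of $G[W]$ has at most $c$ neighbors.
We call these vertex sets \emph{lobes}, and we let $G_0=G-W$.

A ribbon $(S,Q)$ is \emph{long} if it is contained in $G_0$ and $|V(Q)|\ge c+2$. Its bridges and clean vertices are always taken in $G$.
A vertex of $Q$ is \emph{plain} for a long ribbon $(S,Q)$ if it is clean, does not belong to $X$, and is adjacent to no bridge meeting $X\cup\{z\}$.
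By Lemma~\ref{lemma-clean} and ($\ddagger$), all but at most $q$ vertices of $Q$ are plain.

Let $v$ be plain for $(S,Q)$, and let $B$ be a bridge adjacent to $v$. Then $|N(B)|\le c$, and $B$ is disjoint from $X\cup\{z\}$.
Every lobe lies within one bridge, so the components of $G[W\cup B]$ are given by $B$ and the lobes outside $B$.
By the maximality of $W$, the set $B$ is itself a lobe. This has two consequences.
\begin{itemize}
\item[(i)] The neighbors of $v$ in $G_0$ are exactly the $c+1$ vertices of $S\cup\{v^-,v^+\}$.
\item[(ii)] Every lobe that is adjacent to $v$ and has $c$ neighbors is also adjacent to $v^-$ or $v^+$.
\end{itemize}

\medskip\noindent\emph{Step 2: shortening the ribbons.}
For every long ribbon $(S,Q)$, \emph{mark} the edges of $Q$ with both ends plain. By (i), the set of common neighbors in $G_0$ of the ends of such an edge is exactly $S$.
Thus $S$ is determined by the marked edge, and we call it the \emph{base} of the edge.
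The ends of marked edges have degree $c+1$ in $G_0$, whereas the vertices of $S$ have larger degree.
Therefore, if $v$ is plain for $(S,Q)$, then only $vv^-$ and $vv^+$ can be marked edges at $v$, and their base can only be $S$.

It follows that the marked edges form vertex-disjoint paths and cycles, and the base is constant along each of them.
The \emph{threads} are these paths, together with the paths obtained by dropping one edge from each of the cycles.
A thread $T$ with base $S_T$ forms a ribbon $(S_T,T)$, and thus has fewer than $t$ vertices. Threads are disjoint from $X$ and from all bases.

Let $G_1$ be obtained from $G_0$ by deleting the internal vertices of each thread and joining its two ends, unless they are already adjacent.
Then $G_1$ is a minor of $G$, and the ends of threads have degree at most $c+1$ in $G_1$.

We claim that $G_1$ is $J_{c,t_0}$-free. Suppose that $(S,Q_1)$ is a ribbon in $G_1$ with $|V(Q_1)|=t_0$.
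The vertices of $S$ have too large degree to be ends of threads, so all edges of $G_1$ incident with $S$ belong to $G_0$.
Consider an edge $xy\notin E(G_0)$ of $Q_1$ between two internal vertices of $Q_1$. It replaces a thread $T$.
Since $x$ and $y$ have degree at most $c+1$ in $G_1$, their set of common neighbors is exactly $S$, and thus $S_T=S$.
Hence, by deleting the two ends of $Q_1$ and replacing all such edges by their threads, we obtain a long ribbon $(S,Q)$ with $|V(Q)\cap V(G_1)|=t_0-2>3q$.

Some vertex $v\in V(Q)\cap V(G_1)$ is therefore plain together with both $v^-$ and $v^+$.
It is incident with two marked edges but was not deleted, so it lies on a cycle of marked edges with base $S$.
By (i), this cycle is a component of $G_0-S$, and thus it contains $Q$. However, only two vertices of the cycle belong to $G_1$. This contradiction proves the claim.

\medskip\noindent\emph{Step 3: coloring $G_0$.}
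No new edge of $G_1$ is incident with $X$, so $\psi$ blocks no vertex of $G_1$.
By the choice of $\gamma$, it extends to an $L$-coloring $\varphi_1$ of $G_1$ that isolates $X$ and has clustering at most $\gamma$.
Give each internal vertex of each thread $T$ a color from its list that does not appear on $S_T$. By (i), the resulting coloring $\varphi_0$ of $G_0$ isolates $X$,
and every monochromatic edge at an internal vertex of a thread belongs to that thread.

Let $K$ be a cluster of $\varphi_0$. Either $K$ is a subpath of the interior of a thread, or $K\cap V(G_1)$ is non-empty and contained in one cluster of $\varphi_1$.
Each vertex of $G_1$ is an end of at most one thread. In both cases, $K$ is thus a union of at most $\gamma$ sets, each a single vertex or a subpath of a thread.
In particular, $|K|\le\gamma t$. Call a vertex \emph{shielded} if it is an internal vertex of a thread and has the same color as both of its neighbors on the thread.
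All but at most $2\gamma$ vertices of $K$ are shielded.

\medskip\noindent\emph{Step 4: coloring the lobes.}
A lobe $B$ is \emph{critical} if $\varphi_0$ blocks one of its vertices. In this case $N(B)$ consists of $c$ vertices of distinct colors.
By (ii), none of them is shielded. Moreover, $N(B)\not\subseteq X$, since $\psi$ blocks no vertex.

Fewer than $k$ lobes have the same $c$ neighbors. By Lemma~\ref{lemma-pointer}, we can thus choose $\pi(B)\in N(B)$ for each critical lobe $B$, using each vertex at most $\theta$ times.
At most $p\theta$ lobes have $\pi(B)\in X$; for these, replace $\pi(B)$ by any vertex of $N(B)\setminus X$. Now no vertex of $X$ is used, and each vertex is used at most $(p+1)\theta$ times.

Consider a critical lobe $B$, and let $r=\pi(B)$ and $S=N(B)\setminus\{r\}$.
Call a vertex of $B$ \emph{forced} if it is adjacent to all vertices of $S$ and its list is $\varphi_0(N(B))$.
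Let $K_B$ be the set of forced vertices that can be reached from $r$ by a path whose vertices other than $r$ are all forced.
Give all vertices of $K_B$ the color $\varphi_0(r)$.
Afterwards no vertex of $B\setminus K_B$ is blocked, as such a vertex would be forced and would have a neighbor in $K_B\cup\{r\}$.
By ($\ddagger$), a spanning tree of $G[K_B\cup\{r\}]$ has fewer than $k$ leaves other than $r$. Thus $K_B$ is covered by fewer than $k$ paths of $G[N_{c-1}(S)]$, and $|K_B|<kt$.
For a lobe $B$ that is not critical, let $K_B=\emptyset$.

The vertex $\pi(B)$ is the only vertex of its color in $N(B)$. Hence coloring the sets $K_B$ merges no clusters and keeps $X$ isolated.
Each cluster now has size at most
$$\gamma t+2\gamma\cdot(p+1)\theta\cdot kt=C't.$$

Finally, let $B$ be a lobe and let $B'$ be the vertex set of a component of $G[B\setminus K_B]$.
By ($\ddagger$), $B'$ has fewer than $k$ neighbors in $K_B$, so $|N(B')|\le c+k\le p$.
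The set $N(B')$ is already colored, and no vertex of $B'$ is blocked. Also $|B'|<|V(G)\setminus X|$, since $z\notin B'$.
By the induction hypothesis for $G[B'\cup N(B')]$, we can color $B'$ with clustering at most $C't$ so that no edge between $B'$ and $N(B')$ is monochromatic.
Doing this for all such sets $B'$ gives the required coloring of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-linear}]
Increasing $k$ and $p$ only strengthens the statement, so we can assume that $k\ge 3$ and $p\ge c+k$. Let $C'$ be given by Lemma~\ref{lemma-linear}.
In a graph with no $K_{c,k}$ minor, every set $X$ of at most $p$ vertices satisfies $|N_c(X)|<2^pk$.
By Lemma~\ref{lemma-linear} and Observation~\ref{obs-unblock}, every precoloring of $X$ extends to a coloring with clustering at most $p+2^pkC't$.
Hence we can take $C=p+2^pkC'$.
\end{proof}

\end{document}
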